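\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ql}{\overline{\bf Q}_l}
\newcommand{\bT}{{\bf T}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bG}{{\bf G}_m}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{A Short Proof of the Weight Formula for\\ Twisted Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bigskip
Let $f$ be a non-degenerate Laurent polynomial over a finite field,
$\cK_\chi$ a Kummer sheaf, and $\cL_\psi$ an Artin-Schreier sheaf. The
dimensions and weights of
$H_c^i(\bT^n_{\bar k},\cK_\chi\otimes f^\ast\cL_\psi)$ were determined by
Denef and Loeser for trivial $\chi$, and by Fu in general. We give a short
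proof of the full theorem in every characteristic. It uses no perverse
sheaves, intersection cohomology, vanishing cycles or Swan conductors. The
vanishing comes from smooth base change, the dimension from the Newton
polyhedron of the equation $y^p-y=f$, and the weights from Poincar\'e duality.

\sect{0. Introduction}

Throughout, $k$ is a finite field of characteristic $p$ and cardinality $q$,
and $l\ne p$ is a prime. Given a nontrivial character $\psi:k\to\Ql^\ast$, a
character $\chi:(k^\ast)^n\to\Ql^\ast$, and a Laurent polynomial
$$f=\sum_{i\in{\bf Z}^n}a_iX^i\in k[X_1^{\pm1},\ldots,X_n^{\pm1}],$$
one forms the twisted exponential sum
$$\sum_{x\in(k^\ast)^n}\chi(x)\psi(f(x)).$$
Write $\bT={\rm Spec}\,k[{\bf Z}^n]$ for the torus, $\cK_\chi$ for the Kummer
sheaf on $\bT$, and $\cL_\psi$ for the Artin-Schreier sheaf on $\bA^1$
([SGA $4\frac12$], Sommes trig.). For a regular function $g$ we abbreviate
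$g^\ast\cL_\psi$ to $\cL(g)$. The sum above is the alternating trace of the
geometric Frobenius on the groups $H^i_c(\bT,\cF)$, where
$$\cF=\cK_\chi\otimes\cL(f).$$
Cohomology is always taken after base change to $\bar k$. An eigenvalue of
Frobenius has {\it weight} $w$ if it is algebraic and all its complex
conjugates have absolute value $q^{w/2}$.

Let $\Delta=\Delta_\infty(f)$ be the convex hull of $0$ and the exponents
occurring in $f$. Faces are understood to be nonempty, $\tau\preceq\rho$ means
that $\tau$ is a face of $\rho$, and $|\tau|$ is the dimension of $\tau$. Put
$f_\tau=\sum_{i\in\tau}a_iX^i$. One calls $f$ {\it non-degenerate} if $df_\tau$
has no zero on $\bT_{\bar k}$ whenever $\tau$ is a face of $\Delta$ with
$0\notin\tau$. The first half of the theorem is the following.

\head{Theorem 0.1.} Assume that $f$ is non-degenerate and $\dim\Delta=n$.

(i) $H^i_c(\bT,\cF)=0$ for $i\ne n$.

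(ii) $\dim H^n_c(\bT,\cF)=n!\,\vol(\Delta)$.

(iii) If $0$ lies in the interior of $\Delta$, then $H^n_c(\bT,\cF)$ is pure of
weight $n$.

\bigskip
Together with Deligne's upper bound for weights, this bounds the exponential
sum by $n!\,\vol(\Delta)q^{n/2}$.

The second half gives all the weights in terms of Stanley's polynomials [S].
For a face $\tau$ of a polytope $Q$, let ${\rm cone}^\circ_Q(\tau)$ be the cone
spanned by $Q-\tau$, taken modulo ${\rm span}(\tau-\tau)$. For a pointed cone
$\delta\neq\{0\}$, let ${\rm poly}(\delta)$ be a polytope which is a cross
section of $\delta$. The polynomials $\alpha$ and $\beta$ in a variable $T$ are
given by $\alpha(\{0\})=1$ and the recursion
$$\beta(Q)=\sum_{\tau\preceq Q}(T^2-1)^{|\tau|}\alpha({\rm cone}^\circ_Q(\tau)),
\qquad
\alpha(\delta)={\rm trunc}_{<\dim\delta}\bigl((1-T^2)\beta({\rm poly}(\delta))\bigr),$$
where ${\rm trunc}_{<d}$ discards the terms of degree $\geq d$. They depend only
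on the face posets. We write
$\alpha_\tau=\alpha({\rm cone}^\circ_\Delta(\tau))$.

For a face $\tau$ of $\Delta$ containing $0$, let
$$p_\tau:\bT\to\bT_\tau={\rm Spec}\,k[{\bf Z}^n\cap{\rm span}(\tau)]$$
be the projection. We normalize $\vol(\tau)$ by the lattice
${\bf Z}^n\cap{\rm span}(\tau)$, so that a point has volume $1$. Let $S$ be the
set of those faces $\tau\ne\Delta$ containing $0$ for which
$\cK_\chi\cong p_\tau^\ast\cK_{\chi_\tau}$ for some character $\chi_\tau$ of
$\bT_\tau(k)$. The last condition means that $\chi=\chi_\tau\circ p_\tau$. By
recursion on the dimension, set
\begin{align*}
e(\Delta,\chi)&=n!\,\vol(\Delta)+\sum_{\tau\in S}(-1)^{n-|\tau|}\,|\tau|!\,
\vol(\tau)\,\alpha_\tau(1),\\
E(\Delta,\chi)&=e(\Delta,\chi)T^n-\sum_{\tau\in S}(-1)^{n-|\tau|}
E(\tau,\chi_\tau)\,\alpha_\tau .
\end{align*}

\head{Theorem 0.2.} Keep the assumptions of Theorem 0.1. Let $e_w$ be the
number of Frobenius eigenvalues of weight $w$ on $H^n_c(\bT,\cF)$, with
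multiplicities, and put $E(\bT,f,\chi)=\sum_we_wT^w$. This is a polynomial of
degree at most $n$, and
$$E(\bT,f,\chi)=E(\Delta,\chi),\qquad e_n=e(\Delta,\chi).$$

\bigskip
These two statements make up the main theorem of Fu ([Fu1], Theorem 4.2). The
case of trivial $\chi$ is due to Denef and Loeser [DL]. Adolphson and Sperber
studied the same sums $p$-adically, and obtained the degree of the $L$-function
and, under further hypotheses, the weights ([AS1], [AS2]).

The proofs in [DL] and [Fu1] compactify the morphism $f:\bT\to\bA^1$. They show
that the compactification is locally acyclic away from finitely many points and
that the direct images are tame at $\infty$. They then apply vanishing cycles,
the Grothendieck-Ogg-Shafarevich formula, the purity of intermediate
extensions, and the calculation of the local intersection cohomology of toric
varieties. A later treatment [Fu2] uses the Fourier transform of perverse
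sheaves. It builds on [DL], and recovers the result for a given $f$ when $p$ is
large.

Our proof needs none of these ingredients. It has three steps.

(a) After a smooth base change given by the torus action, $f$ takes the form
$z/h$ near each of its poles, where $z$ is a free coordinate. A translation in
$z$ then shows that the direct image of $\cF$ vanishes along the poles. This
gives Theorem 0.1 (i).

(b) For general $a$, the covering $y^p-y=f-a$ is a non-degenerate hypersurface
whose Newton polyhedron is a pyramid over $\Delta$. Its Euler characteristic
gives Theorem 0.1 (ii).

(c) By (a), Poincar\'e duality becomes an identity between the weight
polynomials of the faces of $\Delta$. This identity and Deligne's upper bound
determine the weights.

Several of these ideas have precedents. Lemma 2.1 is a form of the local
acyclicity of the Fourier kernel, due to Katz and Laumon ([KL], 2.4). We prove
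it by the familiar equivariance argument, which [Fu1], Lemma 2.1 applies to
Kummer sheaves. Studying an exponential sum on a compactification of its
Artin-Schreier covering goes back at least to [D1], 8.4. Step (c) is modelled on
the calculation of Hodge numbers of toric hypersurfaces by Danilov-Khovanskii
[DK] and Batyrev-Borisov [BB], and on the characterization of Kazhdan-Lusztig
polynomials by a duality and a degree bound. Lemmas 1.1, 3.1 and 3.2 are known,
and we include their short proofs.

We use basic toric geometry ([F], [CLS]) and the formalism of $l$-adic
cohomology: base change, the K\"unneth and trace formulas, and Poincar\'e
duality. Beyond this we need four general facts. Here $\chi_c$ is the Euler
characteristic with compact support.

\medskip
(A) A constructible sheaf on an affine variety of dimension $n$ has no
cohomology in degrees $>n$ ([SGA 4], XIV 3.2).

(B) For a lisse sheaf pure of weight $0$ on a $k$-variety, each Frobenius
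eigenvalue on $H^i_c$ has an integer weight $\le i$ ([D2], 3.3.1).

(C) Let $W$ be a variety over $\bar k$, and let $\cK$ be the rank one sheaf
defined by a character of a finite group of order prime to $p$ and a torsor over
$W$ under that group. Then $\chi_c(W,\cK)=\chi_c(W)$ ([I], 2.7; this also
follows from [DeLu], 3.2).

(D) If $Z$ is smooth and projective of pure dimension $d$ over $\bar k$ and $D$
is a divisor with simple normal crossings, then
$\chi_c(Z-D)=(-1)^d\deg c_d(\Omega^1_Z(\log D))$. (For $D=\emptyset$ this is
[SGA 5], VII 4.9. The residue sequence adds the components of $D$ one at a
time.)

\medskip
Section 1 fixes the toric notation and proves the one property of $\alpha$ that
we need. Sections 2, 3 and 4 carry out (a), (b) and (c). From \S2 on, $f$
satisfies the assumptions of Theorem 0.1. Both theorems are obvious for $n=0$,
so we take $n\ge1$.

\sect{1. Toric schemes and Stanley's polynomials}

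In this section $\Delta$ is any $n$-dimensional lattice polytope in
${\bf R}^n$. For $v\in{\bf R}^n$, let $F(v)$ be the face of $\Delta$ on which
$\langle\cdot,v\rangle$ is minimal. For each face $\tau$, the set
$\{v\,|\,F(v)=\tau\}$ is a relatively open convex cone of dimension $n-|\tau|$.
The closures of these cones form the normal fan $\Sigma(\Delta)$. This fan has a
regular subdivision whose toric scheme is projective ([CLS], 11.1.9).

Let $\Sigma$ be any subdivision of $\Sigma(\Delta)$. Its toric scheme
$X(\Sigma)$ is proper. It is covered by the affine open sets
$U_\sigma={\rm Spec}\,k[{\bf Z}^n\cap\check\sigma]$ and is the disjoint union of
the orbits $O_\sigma={\rm Spec}\,k[{\bf Z}^n\cap\sigma^\perp]$, for
$\sigma\in\Sigma$. The face $F(v)$ is constant on the relative interior of
$\sigma$, and we call it $F(\sigma)$. If $\sigma'\preceq\sigma$, then
$F(\sigma')\supset F(\sigma)$.

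Let $w\in F(\sigma)$ and $i\in\Delta$ be lattice points. Then
$i-w\in\check\sigma$, and $i-w\in\sigma^\perp$ exactly when $i\in F(\sigma)$.
Hence
\begin{equation}\tag{1.1}
X^{i-w}\hbox{ is regular on }U_\sigma;\hbox{ on }O_\sigma\hbox{ it is a unit if }
i\in F(\sigma),\hbox{ and zero otherwise.}
\end{equation}
The relative interiors of the cones $\sigma$ with $F(\sigma)=\tau$ partition
$\{v\,|\,F(v)=\tau\}$. Taking Euler characteristics with compact support, we get
\begin{equation}\tag{1.2}
\sum_{\sigma\in\Sigma,\ F(\sigma)=\tau}(-1)^{\dim\sigma}=(-1)^{n-|\tau|}.
\end{equation}

\head{Lemma 1.1} (Stanley [S]). Put
$\alpha_\tau^\ast=T^{2(n-|\tau|)}\alpha_\tau(T^{-1})$. For every face $\tau$ of
$\Delta$ we have
$$\alpha^\ast_\tau=\sum_{\rho\succeq\tau}(T^2-1)^{|\rho|-|\tau|}\alpha_\rho,
\qquad
\alpha_\tau=\sum_{\rho\succeq\tau}(1-T^2)^{|\rho|-|\tau|}\alpha^\ast_\rho.$$

\head{Proof.} The substitution $T\mapsto T^{-1}$ interchanges the two
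identities. We prove the first by induction on $c=n-|\tau|$. For $c=0$ it reads
$1=1$. Let $c>0$, and put
$$R=\sum_{\rho\succ\tau}(T^2-1)^{|\rho|-|\tau|}\alpha_\rho,$$
where $\rho\succ\tau$ excludes $\rho=\tau$. The faces of
${\rm poly}({\rm cone}^\circ_\Delta(\tau))$ correspond to the faces
$\rho\succ\tau$, with dimensions $|\rho|-|\tau|-1$. So the definition of $\alpha$
says that $\alpha_\tau=-{\rm trunc}_{<c}R$. The induction hypothesis gives
\begin{align*}
T^{2c}R(T^{-1})&=\sum_{\rho\succ\tau}(1-T^2)^{|\rho|-|\tau|}\alpha_\rho^\ast\\
&=\sum_{\eta\succ\tau}(T^2-1)^{|\eta|-|\tau|}\alpha_\eta
\sum_{\tau\prec\rho\preceq\eta}(-1)^{|\rho|-|\tau|}.
\end{align*}
The inner sum is $-1$ by Euler's relation, so $T^{2c}R(T^{-1})=-R$. Thus $R$ has
no term of degree $c$, and its terms of degree $>c$ add up to
$\alpha_\tau^\ast$. Therefore $R=\alpha^\ast_\tau-\alpha_\tau$.

\sect{2. Extensions across the poles of $f$}

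\noindent{\bf Lemma 2.1.} Let $U$ be a variety over $\bar k$, let $h$ be a
regular function on $U$, and let $K\in D^b_c(U_h,\Ql)$, where
$U_h=\{h\ne0\}$. Let $z$ be the coordinate on $\bA^1$, and let
$u:\bA^1\times U_h\to\bA^1\times U$ be the inclusion. Then
$$C=Ru_\ast\bigl({\rm pr}_2^\ast K\otimes\cL(z/h)\bigr)$$
vanishes on the locus $h=0$.

\head{Proof.} Consider the smooth morphisms
$a,b:\bA^1\times\bA^1\times U\to\bA^1\times U$ given by
$$a(c,z,x)=(z+c\,h(x),x),\qquad b(c,z,x)=(z,x).$$
Over $U_h$ we have $a^\ast(z/h)=c+z/h$. The sheaf $\cL(c)$ is lisse everywhere,
so smooth base change and the projection formula give
$$a^\ast C\cong\cL(c)\otimes b^\ast C.$$
Let $\xi=(z,x)$ be a closed point with $h(x)=0$. Both $a$ and $b$ send the line
$\bA^1\times\{\xi\}$ to $\xi$. Hence the constant sheaf $V={\cal H}^i(C)_\xi$ on
this line is isomorphic to $\cL_\psi\otimes V$. Since
$H^0(\bA^1,\cL_\psi)=0$, we get $V=0$.

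\bigskip
Let $\Sigma$ be a subdivision of $\Sigma(\Delta)$, and put
$$Y=\bigcup_{0\in F(\sigma)}O_\sigma=\bigcup_{0\in F(\sigma)}U_\sigma.$$
This is a $\bT$-stable open subset of $X(\Sigma)$. By (1.1) with $w=0$, the
function $f$ is regular on $Y$, and its restriction to an orbit
$O_\sigma\subset Y$ is $f_{F(\sigma)}$. Denote the inclusions by
$$\bT\stackrel{j}{\hookrightarrow}Y\stackrel{\iota}{\hookrightarrow}X(\Sigma).$$

\head{Proposition 2.2.} Let $K$ be either $j_!\cF$ or $Rj_\ast\cF$. Then
$\iota_!K\to R\iota_\ast K$ is an isomorphism. Consequently
$R\Gamma_c(Y,K)\cong R\Gamma(Y,K)$, compatibly with Frobenius.

\head{Proof.} We work over $\bar k$. Let $x$ be a closed point of an orbit
$O_\sigma$ such that $\tau=F(\sigma)$ does not contain $0$. We must show that
$(R\iota_\ast K)_x=0$.

Write $K=K_0\otimes\cL(f)$, where $K_0$ is $j_!\cK_\chi$ or $Rj_\ast\cK_\chi$.
Let $\mu$ denote the action of $\bT$ on $X(\Sigma)$. It is a smooth morphism. We
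have $\mu^\ast\cK_\chi\cong\cK_\chi\boxtimes\cK_\chi$ on $\bT\times\bT$, and so
by base change $\mu^\ast K_0\cong\cK_\chi\boxtimes K_0$ on $\bT\times Y$.

Choose a vertex $w$ of $\tau$, and put $U=U_\sigma$ and $h=X^{-w}$. Apply (1.1)
with $i=0$ to $\sigma$ and its faces. It shows that $h$ is regular on $U$ and
that $U_h=U\cap Y$. By (1.1) again,
$$g(t,y)=h(y)f(ty)=\sum_ia_i\,t^i\,y^{i-w}$$
is a regular function on $\bT\times U$. If $\tilde x\in\bT$ lifts $x$ under the
projection $\bT\to O_\sigma$, then
$$g(t,x)=\tilde x^{-w}f_\tau(t\tilde x).$$
As $f$ is non-degenerate, some $\partial g/\partial t_\nu$ is nonzero at $(1,x)$.
By the Jacobian criterion, the $U$-morphism
$$\phi:\bT\times U\to\bA^1\times U,\qquad(t,y)\mapsto(g(t,y),y)$$
is smooth at $(1,x)$.

The open set $\bT\times U_h$ is the inverse image of $U_h$ under $\mu$, and of
$\bA^1\times U_h$ under $\phi$. On it we have $\mu^\ast f=\phi^\ast(z/h)$, and
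therefore
$$\mu^\ast K\cong{\rm pr}_1^\ast\cK_\chi\otimes
\phi^\ast\bigl({\rm pr}_2^\ast K_0\otimes\cL(z/h)\bigr).$$
Take the derived direct image to $\bT\times U$, and then the stalk at $(1,x)$.
By smooth base change for $\mu$, the left side gives $(R\iota_\ast K)_x$. The
sheaf ${\rm pr}_1^\ast\cK_\chi$ is lisse on $\bT\times U$. So by smooth base
change for $\phi$, the right side gives $C_{\phi(1,x)}$, where $C$ is the complex
of Lemma 2.1 for $K_0|_{U_h}$. This stalk is zero because $h(x)=0$.

The last assertion follows since $X(\Sigma)$ is proper.

\head{Proof of Theorem 0.1 (i).} Take $\Sigma=\Sigma(\Delta)$. Then
$Y=U_{\sigma_0}$, where $F(\sigma_0)$ is the smallest face containing $0$. So $Y$
is affine. By Proposition 2.2 and (A),
$$H^i_c(\bT,\cF)=H^i_c(Y,j_!\cF)=H^i(Y,j_!\cF)=0\qquad(i>n).$$
For $i<n$, the group $H^i_c(\bT,\cF)$ is dual to $H^{2n-i}(\bT,\cF^\vee)$, which
vanishes by (A).

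\head{Corollary 2.3.} The Laurent polynomial $E(\bT,f,\chi)$ does not change if
$(\chi,\psi)$ is replaced by $(\chi^{\pm1},\psi^c)$ with $c\in{\bf F}_p^\ast$.

\head{Proof.} Let $\lambda_1,\lambda_2,\ldots$ be the Frobenius eigenvalues on
$H^n_c(\bT,\cF)$. By Theorem 0.1 (i) and the trace formula, for every $r\geq1$,
$$(-1)^n\sum_\nu\lambda_\nu^r=\sum_{x\in\bT({\bf F}_{q^r})}
\chi({\rm Norm}\,x)\,\psi({\rm Tr}\,f(x)).$$
These power sums determine the $\lambda_\nu$. Since $p$ is prime to $q-1$, there
is an element of ${\rm Gal}(\overline{\bf Q}/{\bf Q})$ carrying $(\chi,\psi)$ to
$(\chi^{\pm1},\psi^c)$. It carries the eigenvalues for the first pair to those
for the second, and it preserves weights.

\sect{3. The Artin-Schreier covering as a toric hypersurface}

The first lemma is the formula of Bernstein, Kouchnirenko and Khovanskii ([Kh];
see [DL], 2.7 for characteristic $p$).

\head{Lemma 3.1.} Let $G$ be a Laurent polynomial in $m\geq1$ variables over
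$\bar k$, and suppose that the convex hull $Q$ of its exponents has dimension
$m$. Assume that for every face $\gamma\preceq Q$, the function $G_\gamma$ and
its differential have no common zero on $\bG^m$. Then the hypersurface $G=0$ in
$\bG^m$ has $\chi_c=(-1)^{m-1}m!\,\vol(Q)$.

\head{Proof.} Choose a subdivision $\Sigma$ of $\Sigma(Q)$ with $X=X(\Sigma)$
smooth and projective, and let $D$ be the complement of the torus. The polytope
$Q$ defines a line bundle $L$ on $X$ with $\deg c_1(L)^m=m!\,\vol(Q)$ ([F], 5.3),
and $G$ is a section of $L$. Its zero scheme $Z$ has the equation $X^{-w}G$ on
$U_\sigma$, for any vertex $w$ of $F(\sigma)$. By (1.1), this equation restricts
to $X^{-w}G_{F(\sigma)}$ on $O_\sigma$. So by hypothesis $Z$ is smooth and
transversal to all orbits, and we have an exact sequence of vector bundles
$$0\to L^{-1}|_Z\to\Omega^1_X(\log D)|_Z\to\Omega^1_Z(\log(D\cap Z))\to0.$$
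The middle term is trivial, with basis $dX_\nu/X_\nu$. Hence the last term has
total Chern class $(1-c_1(L))^{-1}$, and its top Chern class has degree
$\deg c_1(L)^m$. Now apply (D).

\head{Lemma 3.2} (cf. [DL], 3.5 and 4.3). For each face $\tau$ of $\Delta$, the
function $f_\tau$ has only finitely many critical values on $\bT_{\bar k}$.

\head{Proof.} Otherwise the critical locus contains an irreducible curve on which
$f_\tau$ is not constant. Expand the coordinates at a place of this curve where
$f_\tau$ has a pole:
$$x_\nu(s)=c_\nu s^{v_\nu}+\hbox{higher terms},\qquad c_\nu\in\bar k^\ast.$$
Let $m$ be the minimum of $\langle\cdot,v\rangle$ on $\tau$, and let $\gamma$ be
the face where it is attained. Because of the pole we have $m<0$, and so
$0\notin\gamma$. The coefficient of $s^m$ in the equation
$(X_\nu\,\partial f_\tau/\partial X_\nu)(x(s))=0$ is
$(X_\nu\,\partial f_\gamma/\partial X_\nu)(c)$. Thus $c$ is a critical point of
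$f_\gamma$, contrary to non-degeneracy.

\head{Proposition 3.3.} For all but finitely many $a\in\bar k$, the variety
$$W=\{(x,y)\in\bT_{\bar k}\times\bA^1\,|\,y^p-y=f(x)-a\}$$
satisfies $\chi_c(W)=(-1)^n(p-1)\,n!\,\vol(\Delta)$.

\head{Proof.} Take $a$ different from the constant term of $f$ and from the
critical values of all the $f_\tau$. The exponents of $G=f-a-y^p+y$ span the
pyramid $Q\subset{\bf R}^{n+1}$ with base $\Delta\times\{0\}$ and apex $(0,p)$.
The exponent $(0,1)$ of $y$ lies strictly between the origin and the apex, so it
belongs to a face of $Q$ exactly when both of these points do. The faces of $Q$
are the apex, the faces $\tau$ of $\Delta$, and the pyramids over these. The
corresponding polynomials $G_\gamma$ are $-y^p$ and the following:
$$\begin{array}{l|cc}
&\gamma=\tau&\gamma=\hbox{pyramid over }\tau\\ \hline
0\in\tau&f_\tau-a&f_\tau-a-y^p+y\\
0\notin\tau&f_\tau&f_\tau-y^p
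\end{array}$$
None of them vanishes together with its differential on $\bT\times\bG$. This is
clear for $-y^p$. For $f_\tau-a$ it is the choice of $a$. The polynomial
$f_\tau-a-y^p+y$ has derivative $1$ with respect to $y$. Both polynomials in the
last row have differential $df_\tau$, which vanishes nowhere.

So Lemma 3.1 applies to $G$, and by the first column it also applies to $f-a$.
Since $(n+1)!\,\vol(Q)=p\cdot n!\,\vol(\Delta)$, it gives
$$\chi_c(W\cap\{y\ne0\})=(-1)^np\cdot n!\,\vol(\Delta),\qquad
\chi_c(W\cap\{y=0\})=(-1)^{n-1}n!\,\vol(\Delta).$$
The proposition follows by addition.

\head{Proof of Theorem 0.1 (ii).} We can write
$\psi(x)=\psi_0({\rm Tr}_{k/{\bf F}_p}(bx))$ with $b\in k^\ast$ and $\psi_0$ a
character of ${\bf F}_p$. Replacing $f$ by $bf$, we may assume $b=1$. Let
$\pi:W\to\bT_{\bar k}$ be the covering of Proposition 3.3. Over $\bar k$ the
constant $a$ does not affect Artin-Schreier sheaves, so
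$\pi_\ast\Ql\cong\bigoplus_{c\in{\bf F}_p}\cL(cf)$. By (C) and the projection
formula,
$$\chi_c(W)=\chi_c(W,\pi^\ast\cK_\chi)
=\sum_{c\in{\bf F}_p}\chi_c(\bT,\cK_\chi\otimes\cL(cf)).$$
By (C), the term $c=0$ equals $\chi_c(\bT)=0$. We have
$\cL(cf)\cong f^\ast\cL_{\psi^c}$. So by Theorem 0.1 (i) and Corollary 2.3, each
of the other $p-1$ terms equals $(-1)^n\dim H^n_c(\bT,\cF)$. Comparing with
Proposition 3.3, we get $\dim H^n_c(\bT,\cF)=n!\,\vol(\Delta)$.

\sect{4. Duality and weights}

Let $V$ be a bounded complex of finite dimensional Frobenius modules whose
eigenvalues have integer weights. Put $P(V)=\sum_{i,w}(-1)^ie_{iw}T^w$, where
$e_{iw}$ counts the eigenvalues of weight $w$ on $H^i(V)$. Then $P$ is additive
in distinguished triangles and multiplicative in tensor products.

Let $\cK$ be a Kummer sheaf on $\bG^r$, and let $j':\bG^r\to\bA^r$ be the
inclusion. If $\cK$ is nontrivial, then $R\Gamma_c(\bG^r,\cK)$ and the stalk
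$(Rj'_\ast\cK)_0$ both vanish. If $\cK$ is trivial, then
\begin{equation}\tag{4.1}
P(R\Gamma_c(\bG^r,\cK))=(T^2-1)^r,\qquad P((Rj'_\ast\cK)_0)=(1-T^2)^r.
\end{equation}
These facts are standard for $r=1$, and the K\"unneth formula gives them in
general.

From now on, $\tau$ and $\rho$ run over the faces of $\Delta$ that contain $0$.
We may regard $f_\tau$ as a Laurent polynomial on $\bT_\tau$. As such it is
non-degenerate, with Newton polyhedron $\tau$. Put
$$E_\Delta=E(\bT,f,\chi),\qquad
E_\tau=E(\bT_\tau,f_\tau,\chi_\tau)\ \hbox{ for }\tau\in S,$$
and $E_\tau=0$ for all other $\tau$. By (B), $E_\tau$ is a Laurent polynomial in
$T$ of degree at most $|\tau|$.

Choose a splitting $\bT\cong\bT_\tau\times\bG^{n-|\tau|}$. The character $\chi$
is trivial on the second factor exactly when $\tau\in S\cup\{\Delta\}$. So the
K\"unneth formula, (4.1) and Theorem 0.1 (i) give, for every $\tau$,
\begin{equation}\tag{4.2}
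P\bigl(R\Gamma_c(\bT,\cK_\chi\otimes\cL(f_\tau))\bigr)
=(-1)^{|\tau|}(T^2-1)^{n-|\tau|}E_\tau.
\end{equation}

\head{Proposition 4.1.} For every face $\rho$ containing $0$, we have
$$T^{2|\rho|}E_\rho(T^{-1})=\sum_{\tau\preceq\rho}(T^2-1)^{|\rho|-|\tau|}E_\tau(T).$$

\head{Proof.} If $\rho\notin S\cup\{\Delta\}$, then no face of $\rho$ lies in $S$,
and both sides are zero. If $\rho\in S$, then a face $\tau\preceq\rho$ lies in $S$
exactly when $\chi_\rho$ factors through $\bT_\tau(k)$, so we may replace
$(\bT,f,\chi)$ by $(\bT_\rho,f_\rho,\chi_\rho)$. Thus it suffices to treat
$\rho=\Delta$.

We compute $P(R\Gamma(\bT,\cF))$ in two ways. The sheaf $\cF^\vee$ is the one
attached to $(\chi^{-1},\psi^{-1})$. By Poincar\'e duality, Theorem 0.1 (i) and
Corollary 2.3,
\begin{equation}\tag{4.3}
P(R\Gamma(\bT,\cF))=(-1)^nT^{2n}E_\Delta(T^{-1}).
\end{equation}
Next, take a regular subdivision $\Sigma$ of $\Sigma(\Delta)$. By Proposition
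2.2,
$$R\Gamma(\bT,\cF)\cong R\Gamma(Y,Rj_\ast\cF)\cong R\Gamma_c(Y,Rj_\ast\cF).$$
We evaluate the last complex one orbit at a time. Let $O_\sigma\subset Y$, and put
$r=\dim\sigma$ and $\tau=F(\sigma)$. Since $\sigma$ is regular, we can write
$$U_\sigma=O_\sigma\times\bA^r,\qquad\bT=O_\sigma\times\bG^r,\qquad
\cK_\chi=\cK'\boxtimes\cK''$$
with Kummer sheaves $\cK'$ and $\cK''$. The function $f$ is regular on $U_\sigma$
and restricts to $f_\tau$ on $O_\sigma$. Smooth base change and the projection
formula therefore give
$$(Rj_\ast\cF)|_{O_\sigma}\cong\cK'\otimes\cL(f_\tau)\otimes(Rj'_\ast\cK'')_0.$$
Whether or not $\cK''$ is trivial, we have
$P((Rj'_\ast\cK'')_0)=(-1)^rP(R\Gamma_c(\bG^r,\cK''))$. Moreover, $f_\tau$ as a
function on $\bT$ depends only on the factor $O_\sigma$. So by the K\"unneth
formula and (4.2),
\begin{align*}
P(R\Gamma_c(O_\sigma,Rj_\ast\cF))
&=(-1)^rP\bigl(R\Gamma_c(\bT,\cK_\chi\otimes\cL(f_\tau))\bigr)\\
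&=(-1)^{r+|\tau|}(T^2-1)^{n-|\tau|}E_\tau.
\end{align*}
Summing over the orbits in $Y$ and using (1.2), we obtain
$$P(R\Gamma(\bT,\cF))=(-1)^n\sum_\tau(T^2-1)^{n-|\tau|}E_\tau.$$
Comparison with (4.3) finishes the proof.

\head{Proof of Theorem 0.2 and Theorem 0.1 (iii).} Consider the Laurent polynomial
$$B=\sum_\tau(-1)^{n-|\tau|}E_\tau\alpha_\tau
=E_\Delta+\sum_{\tau\in S}(-1)^{n-|\tau|}E_\tau\alpha_\tau.$$
Applying first Proposition 4.1 and then Lemma 1.1, we get
\begin{align*}
T^{2n}B(T^{-1})
&=\sum_\rho(-1)^{n-|\rho|}\alpha_\rho^\ast
\sum_{\tau\preceq\rho}(T^2-1)^{|\rho|-|\tau|}E_\tau\\
&=\sum_\tau(-1)^{n-|\tau|}E_\tau
\sum_{\rho\succeq\tau}(1-T^2)^{|\rho|-|\tau|}\alpha^\ast_\rho\ =\ B(T).
\end{align*}
For $\tau\in S$ we have $\deg E_\tau\le|\tau|$ and $\deg\alpha_\tau<n-|\tau|$.
Hence $B$ has no terms of degree $>n$, and its coefficient of $T^n$ is $e_n$. By
the symmetry just proved, it has no terms of degree $<n$ either. So
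$$B=e_nT^n.$$
By Theorem 0.1 (ii), $E_\tau(1)=|\tau|!\,\vol(\tau)$ for
$\tau\in S\cup\{\Delta\}$. Setting $T=1$ therefore gives $e_n=e(\Delta,\chi)$, and
the equation $B=e_nT^n$ becomes
$$E_\Delta=e(\Delta,\chi)T^n-\sum_{\tau\in S}(-1)^{n-|\tau|}E_\tau\alpha_\tau.$$
This is the recursion that defines $E(\Delta,\chi)$. By induction on $n$, we
conclude that $E_\Delta=E(\Delta,\chi)$ and that it is a polynomial of degree at
most $n$. This proves Theorem 0.2.

If $0$ lies in the interior of $\Delta$, then $S$ is empty. So $E_\Delta=e_nT^n$,
which is Theorem 0.1 (iii).

\bigskip\bigskip
\noindent{\bf References.}

\bigskip\noindent
[AS1] A. Adolphson and S. Sperber, {\it Exponential sums and Newton polyhedra:
cohomology and estimates}, Ann. of Math. 130 (1989), 367-406.

\medskip\noindent
[AS2] A. Adolphson and S. Sperber, {\it Twisted exponential sums and Newton
polyhedra}, J. Reine Angew. Math. 443 (1993), 151-177.

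\medskip\noindent
[BB] V. Batyrev and L. Borisov, {\it Mirror duality and string-theoretic Hodge
numbers}, Invent. Math. 126 (1996), 183-203.

\medskip\noindent
[CLS] D. Cox, J. Little and H. Schenck, {\it Toric varieties}, Graduate Studies in
Math. 124, Amer. Math. Soc. (2011).

\medskip\noindent
[D1] P. Deligne, {\it La conjecture de Weil I}, Publ. Math. IHES 43 (1974),
273-307.

\medskip\noindent
[D2] P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980),
137-252.

\medskip\noindent
[DeLu] P. Deligne and G. Lusztig, {\it Representations of reductive groups over
finite fields}, Ann. of Math. 103 (1976), 103-161.

\medskip\noindent
[DK] V. Danilov and A. Khovanskii, {\it Newton polyhedra and an algorithm for
computing Hodge-Deligne numbers}, Math. USSR Izvestiya 29 (1987), 279-298.

\medskip\noindent
[DL] J. Denef and F. Loeser, {\it Weights of exponential sums, intersection
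cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275-294.

\medskip\noindent
[F] W. Fulton, {\it Introduction to toric varieties}, Annals of Math. Studies 131,
Princeton University Press (1993).

\medskip\noindent
[Fu1] L. Fu, {\it Twisted exponential sums}, arXiv:math/0607164; published as
{\it Weights of twisted exponential sums}, Math. Z. 262 (2009). We follow the
numbering of the preprint.

\medskip\noindent
[Fu2] L. Fu, {\it $\ell$-adic GKZ hypergeometric sheaves and exponential sums},
Adv. Math. 298 (2016); we refer to arXiv:1208.1373.

\medskip\noindent
[I] L. Illusie, {\it Th\'eorie de Brauer et caract\'eristique d'Euler-Poincar\'e},
Ast\'erisque 82-83 (1981), 161-172.

\medskip\noindent
[Kh] A. Khovanskii, {\it Newton polyhedra and the genus of complete
intersections}, Funct. Anal. Appl. 12 (1978), 38-46.

\medskip\noindent
[KL] N. Katz and G. Laumon, {\it Transformation de Fourier et majoration de sommes
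exponentielles}, Publ. Math. IHES 62 (1985).

\medskip\noindent
[S] R. Stanley, {\it Generalized H-vectors, intersection cohomology of toric
varieties, and related results}, Adv. Stud. Pure Math. 11 (1987), 187-213.

\medskip\noindent
[SGA 4] M. Artin, A. Grothendieck and J.-L. Verdier, {\it Th\'eorie des topos et
cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer
(1972-1973).

\medskip\noindent
[SGA $4\frac12$] P. Deligne, {\it Cohomologie \'etale}, Lecture Notes in Math. 569,
Springer (1977).

\medskip\noindent
[SGA 5] A. Grothendieck et al., {\it Cohomologie $l$-adique et fonctions L},
Lecture Notes in Math. 589, Springer (1977).

\end{document}
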